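\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\fs}{{\mathcal F}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\fun}[1]{\int_{#1}\varphi(x,\nu_x)\,d\hs^1}
\newcommand{\Golab}{Go\l\k{a}b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A SHORT PROOF OF THE ANISOTROPIC GO\L\k{A}B THEOREM]
{A SHORT PROOF OF \\ THE ANISOTROPIC GO\L\k{A}B THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Giacomini's theorem that the anisotropic length
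$\fun{K}$ is lower semicontinuous under Hausdorff convergence of planar compact
sets of finite length with a bounded number of components. Each set is
exhausted by arcs issuing from farthest points, and the limit is taken one arc
at a time. The Borel--Cantelli argument shows that the limit curves cover
almost all of the limit set.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{intr}

In the variational theory of brittle fracture of Francfort and Marigo
\cite{FM}, a crack evolves by minimizing the sum of an elastic and a surface
energy. The existence theorem of Dal Maso and Toader \cite{DMT} takes as cracks
the planar compact sets of finite length with at most $m$ components. It rests
on \Golab's theorem \cite{Go}, by which length is lower semicontinuous on such
sets for the Hausdorff metric. To treat anisotropic and inhomogeneous materials,
Giacomini \cite{Gi} proved the same property for
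$$
\fs(K):=\fun{K},
$$
where $\nu_x$ is the approximate normal to $K$ and $\varphi(x,\cdot)$ is a norm
depending continuously on $x$. Our purpose is to give a short proof of this
theorem, including its version localized to an open set.

The proof in \cite{Gi} passes to a weak limit of measures and blows up at almost
every point of the limit set. The rescaled sets are then reconnected so that
they bound sets of finite perimeter, and Reshetnyak's theorem is applied.
Swanepoel \cite[Section 6.4]{Sw} pointed out another route: $\fs$ can be read as
the Hausdorff measure of a Finsler metric, so that one can appeal to \Golab's
theorem. This requires the identification of the two measures and a proof of
\Golab's theorem in metric spaces. Such a proof can be based on densities
\cite{AT,PS}, or on one of three descriptions of the length of a continuum: by
Steiner trees \cite{Sw}, by diameters of disjoint subcontinua
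\cite[Section 2]{AO}, or by a parametrization passing through almost every point
once in each direction \cite[Section 4]{AO}.

We need none of these results. Given $K_n\to K$, we mark one point in each
component of $K_n$. We then repeatedly join to the part already marked a point
of $K_n$ which is {\it farthest} from it, and mark the joining arc. The
resulting arcs $\Gamma^n_1,\Gamma^n_2,\dots$ do not overlap, and
\begin{quote}
{\it the distance of any point of $K_n$ from the part marked before step $j$ is
at most the diameter of $\Gamma^n_j$.}
\end{quote}
This inequality passes to the limit in $n$, and by itself it forces the limit
curves to cover almost all of $K$. Thus the theorem reduces to the
semicontinuity of a convex integral along a single curve. There is no blow-up,
no Vitali covering and no counting of the components of localized sets. All
values of $m$ and all open sets are treated at once.

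The farthest point construction is not new. It is the usual way of proving
Besicovitch's theorem that a single continuum of finite length is rectifiable;
see \cite[Section 3.2]{Fal} and \cite[Section 4.4]{AT}. Trees contained in $K_n$
appear in the proof of \Golab's theorem in \cite[Theorem 3.18]{Fal}, where they
are cut into pieces of small diameter. A reduction to curves through the
Arzel\`a--Ascoli theorem underlies the second proof of Alberti and Ottolini
\cite{AO}, which is the closest in spirit to ours. What we add is the
observation that the construction can be run along the whole sequence, because
the inequality above is both stable and sufficient (Lemma \ref{cover}). We have
not found this argument in the literature.

Section \ref{prel} recalls the classical facts about curves that we use. The
theorem is stated in Section \ref{main} and proved in Section \ref{sem}.

\section{NOTATIONS AND PRELIMINARIES}
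\label{prel}

Throughout, $\Om\subseteq\R^2$ is open and bounded, and $\xi^\perp$ is the
rotation of $\xi\in\R^2$ by a right angle. The function
$\varphi:\Omb\times\R^2\to[0,\infty[$ is continuous. In its second variable it
is convex, even and positively $1$-homogeneous, and there are $c_1,c_2>0$ with
\begin{equation}
\label{bounds}
c_1|\xi|\le\varphi(x,\xi)\le c_2|\xi|\qquad\text{on }\Omb\times\R^2.
\end{equation}

\medskip\noindent
{\it Hausdorff convergence.}
We write $\ks^f_m(\Omb)$ for the class of compact sets $K\subseteq\Omb$ which
have at most $m$ connected components and satisfy $\hs^1(K)<\infty$. If
$K_n\to K$ in the Hausdorff metric, then $K$ is exactly the set of limits of
convergent sequences $x_n\in K_n$. The empty set is an isolated point for this
metric.

\medskip\noindent
{\it The energy of a curve.}
By a {\it curve} we mean a Lipschitz map $\gamma:[0,1]\to\Omb$. Its energy is
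$$
E(\gamma):=\int_0^1\varphi\big(\gamma(t),\dot\gamma(t)^\perp\big)\,dt ,
$$
and (\ref{bounds}) gives
\begin{equation}
\label{diam}
\diam\gamma([0,1])\le\int_0^1|\dot\gamma|\,dt\le E(\gamma)/c_1 .
\end{equation}
A set $K\in\ks^f_m(\Omb)$ has an approximate unit normal $\nu_x$, unique up to
sign, at $\hs^1$-a.e.\ point \cite[Chapter 3]{Fal}. Hence $\fs(B):=\fun{B}$
defines a measure on the Borel subsets $B$ of $K$, which vanishes on
$\hs^1$-null sets. If $\gamma$ is a curve in $K$, then for a.e.\ $t$ the vector
$\dot\gamma(t)$ is zero or orthogonal to $\nu_{\gamma(t)}$, and the area formula
reads
$$
E(\gamma)=\int_K\#\gamma^{-1}(x)\,\varphi(x,\nu_x)\,d\hs^1
$$
(see \cite[Sections 2.10 and 2.11]{AFP}). In particular
\begin{equation}
\label{area}
\fs\big(\gamma([0,1])\big)\le E(\gamma),
\quad\text{with equality if $\gamma$ is injective or constant.}
\end{equation}

The next two lemmas are textbook facts. We recall their proofs to make clear
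that they do not depend on any form of \Golab's theorem.

\begin{lemma}
\label{curves}
If curves $\gamma^n$ with a common Lipschitz constant $L$ converge uniformly to
$\gamma$, then $E(\gamma)\le\liminf_n E(\gamma^n)$.
\end{lemma}

\begin{proof}
The derivatives $\dot\gamma^n$ converge weakly to $\dot\gamma$ in $L^2$. The
functional $J(v):=\int_0^1\varphi(\gamma,v^\perp)\,dt$ is convex and continuous
on $L^2$, so $E(\gamma)=J(\dot\gamma)\le\liminf_n J(\dot\gamma^n)$. Finally
$J(\dot\gamma^n)-E(\gamma^n)\to0$, because $\varphi$ is uniformly continuous on
$\Omb\times\{|\xi|\le L\}$.
\end{proof}

\medskip\noindent
{\it Arcs in a continuum of finite length.}
For the following statement see \cite[Lemma 3.12]{Fal}.

\begin{lemma}
\label{arcs}
Any two distinct points $a,b$ of a set $C\in\ks^f_1(\Omb)$ are joined in $C$ by
an injective curve of constant speed.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<|a-b|$. Since $C$ is connected, it contains a chain
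$a=z_0,\dots,z_N=b$ with steps shorter than $\varepsilon$. Take $N$ minimal, so
that the open balls $B_{\varepsilon/2}(z_{2i})$ are disjoint. Each of them meets
$C$ in measure at least $\varepsilon/2$, because the $1$-Lipschitz function
$|\cdot-z_{2i}|$ takes on $C$ all values in $[0,\varepsilon/2]$. Hence the
polygonal line through the chain has length at most $N\varepsilon\le4\hs^1(C)$.
As $\varepsilon\to0$, the Arzel\`a--Ascoli theorem gives a curve in $C$ from $a$
to $b$. By the same theorem there is a shortest such curve, and it is injective
once parametrized with constant speed.
\end{proof}

\section{THE MAIN RESULT}
\label{main}

We prove the following statement, which is \cite[Theorem 4.2]{Gi}. The case
$U=\R^2$ is the main theorem of that paper, \cite[Theorem 3.1]{Gi}.

\begin{theorem}
\label{main0}
Let $m\ge1$ and let $U\subseteq\R^2$ be open. If $K_n,K\in\ks^f_m(\Omb)$ and
$K_n\to K$ in the Hausdorff metric, then
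$$
\fun{K\cap U}\le\liminf_n\fun{K_n\cap U}.
$$
In particular $\fs$ is lower semicontinuous on $\ks^f_m(\Omb)$.
\end{theorem}

No uniform bound is assumed on the length of $K_n$ outside $U$.

\section{PROOF OF THE SEMICONTINUITY THEOREM}
\label{sem}

We first show that the farthest point inequality yields a covering.

\begin{lemma}
\label{cover}
Let $T_0\subseteq\R^2$ be closed and nonempty, let $\Gamma_1,\Gamma_2,\dots$ be
nonempty compact sets with $\sum_j\diam\Gamma_j<\infty$, and put
$T_j:=T_{j-1}\cup\Gamma_j$. Suppose that $K\subseteq\R^2$ satisfies
\begin{equation}
\label{far}
\dist(x,T_{j-1})\le\diam\Gamma_j\qquad\text{for all $x\in K$ and $j\ge1$.}
\end{equation}
Then $Z:=K\setminus\bigcup_jT_j$ is $\hs^1$-null.
\end{lemma}

\begin{proof}
Let $x\in Z$. The numbers $\dist(x,T_j)$ are positive, and they tend to zero by
(\ref{far}). So they decrease strictly at infinitely many steps $j$, and at each
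such step
$$
\dist(x,\Gamma_j)<\dist(x,T_{j-1})\le\diam\Gamma_j .
$$
Hence for every $k$ the sets
$N_j:=\{y:\dist(y,\Gamma_j)\le\diam\Gamma_j\}$ with $j\ge k$ cover $Z$. The sum
of their diameters is at most $3\sum_{j\ge k}\diam\Gamma_j$, which tends to zero
as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
We may assume that $K$ and all $K_n$ are nonempty and, passing to a subsequence,
that $\fs(K_n\cap U)$ converges to a finite limit $\Lambda$. We must show that
$\fs(K\cap U)\le\Lambda$.

\smallskip\noindent
{\it Step 1: arcs in $K_n$.}
Choose points $p^n_1,\dots,p^n_m\in K_n$, at least one in each component, and
put
$$
T^n_0:=(\R^2\setminus U)\cup\{p^n_1,\dots,p^n_m\}.
$$
Given the closed set $T^n_{j-1}\supseteq T^n_0$, let $y$ be a point of $K_n$
farthest from it. If $y\in T^n_{j-1}$, let $\gamma^n_j$ be the constant curve
$y$. Otherwise, by Lemma \ref{arcs}, an injective curve in $K_n$ leads from $y$
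to one of the points $p^n_i$. Stop it when it first meets $T^n_{j-1}$, and let
$\gamma^n_j$ be the resulting arc, parametrized on $[0,1]$ with constant speed.
Put $\Gamma^n_j:=\gamma^n_j([0,1])$ and $T^n_j:=T^n_{j-1}\cup\Gamma^n_j$.

The set $\Gamma^n_j$ contains $y$ and a point of $T^n_{j-1}$, so the choice of
$y$ gives
\begin{equation}
\label{farn}
\dist(x,T^n_{j-1})\le\diam\Gamma^n_j\qquad\text{for all $x\in K_n$ and $j\ge1$.}
\end{equation}
The sets $\Gamma^n_j\setminus T^n_{j-1}$, $j\ge1$, are pairwise disjoint subsets
of $K_n\cap U$, and each differs from $\Gamma^n_j$ by one point. By the equality
case of (\ref{area}),
\begin{equation}
\label{sumn}
\sum_jE(\gamma^n_j)\le\fs(K_n\cap U).
\end{equation}

\smallskip\noindent
{\it Step 2: passage to the limit.}
By (\ref{diam}) and (\ref{sumn}), the constant speeds of the curves $\gamma^n_j$
are uniformly bounded. By the Arzel\`a--Ascoli theorem and a diagonal argument,
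along a subsequence each $p^n_i$ converges to a point $p_i$, and each
$\gamma^n_j$ converges uniformly to a curve $\gamma_j$ in $K$. Lemma
\ref{curves}, Fatou's lemma for series and (\ref{sumn}) give
\begin{equation}
\label{sum}
\sum_jE(\gamma_j)\le\Lambda .
\end{equation}
Put $\Gamma_j:=\gamma_j([0,1])$,
$T_0:=(\R^2\setminus U)\cup\{p_1,\dots,p_m\}$ and $T_j:=T_{j-1}\cup\Gamma_j$.
For fixed $j$, the convergence of the points and curves implies that
$\diam\Gamma^n_j\to\diam\Gamma_j$ and that
$\dist(\cdot,T^n_{j-1})\to\dist(\cdot,T_{j-1})$ uniformly. Every point of $K$ is
a limit of points of $K_n$, so (\ref{farn}) yields (\ref{far}).

\smallskip\noindent
{\it Step 3: conclusion.}
By (\ref{diam}) and (\ref{sum}) we have $\sum_j\diam\Gamma_j<\infty$, so Lemma
\ref{cover} applies. Since $T_0\cap U$ is finite, the sets $\Gamma_j$ cover
$\hs^1$-almost all of $K\cap U$. By (\ref{area}) and (\ref{sum}),
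$$
\fs(K\cap U)\le\sum_j\fs(\Gamma_j)\le\sum_jE(\gamma_j)\le\Lambda .
\qedhere
$$
\end{proof}

\begin{remark}
The limit curves may overlap and may fail to be injective. This does no harm,
since in Step 3 we need only an upper bound for $\fs(K\cap U)$. The hypothesis
$\hs^1(K)<\infty$ served only to define $\nu_x$ on $K$. For
$\varphi(x,\xi)=|\xi|$ it can be dropped, and we recover \Golab's theorem for an
arbitrary Hausdorff limit $K$. Nothing in the argument depends on the dimension:
it works in $\R^d$ for integrands depending on the unit tangent instead of the
normal.
\end{remark}

The applications to crack growth in \cite{Gi} use the theorem also in the
following form. It is deduced as in \cite[Corollary 4.3]{Gi}.

\begin{corollary}
Let $K_n,K$ be as in Theorem \ref{main0}, and let $H_n,H\subseteq\Omb$ be compact
sets with $H_n\to H$ in the Hausdorff metric. Then
$\fs(K\setminus H)\le\liminf_n\fs(K_n\setminus H_n)$.
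\end{corollary}

\begin{proof}
If $H$ is empty, so is $H_n$ for large $n$, and this is Theorem \ref{main0}.
Otherwise the open set $U_\varepsilon:=\{x:\dist(x,H)>\varepsilon\}$ is disjoint
from $H_n$ for large $n$. Theorem \ref{main0} then gives
$\fs(K\cap U_\varepsilon)\le\liminf_n\fs(K_n\setminus H_n)$, and we let
$\varepsilon\to0$.
\end{proof}

\end{document}
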